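\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\upto}{\mathop{\upharpoonright}}
\newcommand{\mcone}{^{\triangledown}_{\mathbf m}}
\newcommand{\wdeg}{\mathbf w}
\newcommand{\DCR}{\mathrm{DC}_{\mathbb R}}

\title[Uniform Martin's conjecture without an oracle]{The uniform Martin's conjecture for many-one degrees, without an oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

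\begin{document}

\begin{abstract}
Kihara and Montalb\'an proved from AD$^+$ that the uniformly Turing-to-many-one invariant functions into $\Q^\om$, for $\Q$ a better quasi-order, are ordered like the $\Q$-Wadge degrees. Their many-one reductions may use an oracle. We show that, without the oracle, the uniformly order-preserving functions are ordered like the many-one degrees of sequences of non-self-dual Wadge degrees. For uniformly invariant functions, we determine exactly the pairs of Wadge degrees at which the oracle can be dropped. This answers a two-part question of Day and Marks. We also weaken AD$^+$ to AD$+\DCR$, by proving from AD alone that a better quasi-order admits no bad array, continuous or not.
\end{abstract}

\maketitle

\section{Introduction}

Kihara and Montalb\'an \cite{KM} showed that the functions that are uniformly invariant from Turing equivalence to many-one equivalence correspond to the Wadge degrees. Their theorem compares functions by reductions that may consult a fixed oracle, and its general form assumes AD$^+$. We give a finer classification, for computable reductions, and we obtain both classifications from AD$+\DCR$.

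The reason to study these functions is that a naturally occurring many-one degree can be relativized, and its relativizations form such a function. For Turing degrees, this point of view led to the theorems of Steel \cite{Steel}, Slaman and Steel \cite{SS}, and Becker \cite{Becker}. For many-one degrees, an oracle loses information, since it can identify two functions whose values have different degrees throughout a cone.

\begin{definition}\label{def:UI}
A function $f\colon\om^\om\to2^\om$ is \emph{uniformly invariant} (UI) if there is a function $u$ such that $f(X)\equiv_m f(Y)$ via the indices $u(i,j)$ whenever $X\equiv_TY$ via $(i,j)$, that is, whenever $\Phi_i^X=Y$ and $\Phi_j^Y=X$. It is \emph{uniformly order preserving} (UOP) if there is a function $u$ such that $f(X)\leq_mf(Y)$ via $u(e)$ whenever $X=\Phi_e^Y$.
\end{definition}

It makes no difference whether $u$ is required to be computable (Remark \ref{rem:Bard}). For a real $C$, we write $\leq_m^C$ for many-one reducibility by $C$-computable functions. A \emph{cone} is a set of the form $\{X:X\geq_TC\}$.

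\begin{definition}\label{def:orders}
Write $f\preceq g$ if $f(X)\leq_mg(X)$ for all $X$ in some cone. Write $f\leq\mcone g$ if there is a $C$ such that $f(X)\leq_m^Cg(X)$ for all $X\geq_TC$. The associated equivalence relations are $\approx$ and $\equiv\mcone$.
\end{definition}

The theorem of \cite{KM} provides an isomorphism $\wdeg$ from the $\equiv\mcone$-degrees of UI functions to the Wadge degrees. When $f$ is UOP, $\wdeg(f)$ is the Wadge degree of $\{n\fr X:n\in f(X)\}$. Day and Marks \cite[Question 2.6]{DM} asked whether such an isomorphism exists for $\preceq$. They also asked whether every UI function whose many-one degree is not constant on a cone is $\preceq$-above the Turing jump or its complement. For functions into $3^\om$, Kihara and Montalb\'an had observed that the oracle is needed \cite[Proposition 2.5]{DM}. Their argument uses the uniform universality of many-one equivalence on $3^\om$, which fails on $2^\om$.

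For sets, our result is the following.

\begin{theorem}[AD$+\DCR$]\label{thm:sets}
Let $f,g\colon\om^\om\to2^\om$ be UI. Unless $\wdeg(f)$ and $\wdeg(g)$ are the same self-dual degree,
\[
f\preceq g\iff\wdeg(f)\leq_w\wdeg(g).
\]
Each self-dual Wadge degree is the image under $\wdeg$ of continuum many pairwise $\preceq$-incomparable UOP functions.
\end{theorem}

\begin{corollary}[AD$+\DCR$]\label{cor:DM}
Let $f\colon\om^\om\to2^\om$ be UI. Then either the many-one degree of $f(X)$ is constant on a cone, or $X'\leq_mf(X)$ on a cone, or $\overline{X'}\leq_mf(X)$ on a cone. The $\approx$-degrees of UI functions are not isomorphic to the Wadge degrees, even after the degrees of constant functions are discarded.
\end{corollary}

So the first question of Day and Marks has a negative answer and the second a positive one. To describe how a self-dual degree splits, we need many-one degrees of sequences of Wadge degrees. These are best introduced in the general setting.

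\subsection{Values in a better quasi-order}

Let $[\om]^\om$ be the space of infinite subsets of $\om$, and put $X^-=X\setminus\{\min X\}$. Given a quasi-order $\Q$, a function $F\colon[\om]^\om\to\Q$ is a \emph{bad array} if $F(X)\not\leq_\Q F(X^-)$ for all $X$. We call $\Q$ a \emph{better quasi-order} (bqo) if it has no continuous bad array, where $\Q$ is discrete. In particular, a bqo has no \emph{bad sequence}, that is, no $(q_i)_{i\in\om}$ with $q_i\not\leq_\Q q_j$ for all $i<j$.

For $a,b\in\Q^\om$, let $a\leq_m^Cb$ mean that some $C$-computable $h$ satisfies $a(n)\leq_\Q b(h(n))$ for all $n$. We omit $C$ when it is computable. Definitions \ref{def:UI} and \ref{def:orders} now apply to functions $\om^\om\to\Q^\om$.

\begin{definition}
Let $\A,\B\colon\om^\om\to\Q$. Write $\A\leq_w\B$ if some continuous $\theta$ satisfies $\A(X)\leq_\Q\B(\theta(X))$ for all $X$. The resulting degrees are the \emph{$\Q$-Wadge degrees}. Call $\A$ \emph{self-dual} if some continuous $\theta$ satisfies $\A(\theta(X))\not\leq_\Q\A(X)$ for all $X$. Let $\N_\Q$ be the set of non-self-dual functions $\om^\om\to\Q$, quasi-ordered by $\leq_w$.
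\end{definition}

Sets correspond to the antichain $\Q=2$. The join of a sequence of functions is given by $(\bigoplus_n\A_n)(n\fr X)=\A_n(X)$. Since $\N_\Q$ is a quasi-order, the relation $\leq_m$ makes sense on $\N_\Q^\om$. To each $\alpha\in\N_\Q^\om$ we will attach a UOP function $J_\alpha\colon\om^\om\to\Q^\om$. Roughly, the $n$th column of $J_\alpha(X)$ lists the values of $\alpha(n)$ at the $X$-computable reals.

\begin{theorem}[AD$+\DCR$]\label{thm:main}
Let $\Q$ be a bqo, and consider functions $\om^\om\to\Q^\om$.
\begin{enumerate}
\item The map $\alpha\mapsto J_\alpha$ induces an isomorphism from the many-one degrees of $\N_\Q^\om$ to the $\approx$-degrees of UOP functions ordered by $\preceq$.
\item Every UI function $f$ satisfies $f\equiv\mcone J_\alpha$ for some $\alpha$. Letting $\wdeg(f)$ be the degree of $\bigoplus_n\alpha(n)$ defines an isomorphism from the $\equiv\mcone$-degrees of UI functions to the $\Q$-Wadge degrees.
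\item Let $\mathbf a\leq_w\mathbf b$ be $\Q$-Wadge degrees. Then $f\preceq g$ holds for all UI functions with $\wdeg(f)=\mathbf a$ and $\wdeg(g)=\mathbf b$ if and only if there is a non-self-dual degree $\mathbf c$ with $\mathbf a\leq_w\mathbf c\leq_w\mathbf b$.
\end{enumerate}
\end{theorem}

Part (2) is the main theorem of \cite{KM}, with the same map $\wdeg$, under a weaker axiom. Its invariant is the supremum of the sequence that serves as the invariant in part (1). The restriction to UOP functions in part (1) is necessary, already for $\Q=2$:

\begin{theorem}\label{thm:example}
There is a Borel UI function $f\colon\om^\om\to2^\om$ such that every cone contains reals $Y\leq_TX$ with $f(Y)\not\leq_mf(X)$. In particular, $f$ is not $\approx$-equivalent to any UOP function.
\end{theorem}

We do not classify such functions inside a self-dual degree. We also do not remove the hypothesis of uniformity, so the conjectures in \cite[Section 2]{DM} about arbitrary invariant functions are left open.

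\subsection{Background on $\Q$-Wadge degrees}

For $\sigma\in\om^{<\om}$, let $\A/\sigma$ be the function $X\mapsto\A(\sigma\fr X)$. We use the following properties of Wadge reducibility.

\begin{lemma}[AD]\label{lem:wadge}
Let $\Q$ be a bqo, and consider functions $\om^\om\to\Q$.
\begin{enumerate}
\item The quasi-order $\leq_w$ has no bad sequence.
\item For all $\A$ and $X$, there is a $k$ such that $\A/(X\upto k)$ is non-self-dual. Hence $\A\equiv_w\bigoplus_n\alpha(n)$ for some $\alpha\in\N_\Q^\om$.
\item If $\A$ is non-self-dual and $\A\leq_w\bigoplus_n\B_n$, then $\A\leq_w\B_n$ for some $n$.
\end{enumerate}
\end{lemma}

Part (1) goes back to van Engelen, Miller and Steel \cite{EMS}, and part (2) is a form of the Steel--Van Wesep theorem \cite{VW}. Block \cite{Block} extended these results, under determinacy, to the \emph{very strong} bqos, those with no bad array at all.

\subsection{The axioms}

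In \cite{KM}, AD$^+$ serves to make every set Ramsey, which in turn makes every bqo very strong. (For $\Q=2$, AD$+$DC suffices there.) Whether AD makes every set Ramsey is a long-standing problem, and the next theorem lets us avoid it.

\begin{theorem}[AD]\label{thm:bqo}
If $\Q$ is a bqo and $F\colon[\om]^\om\to\Q$ is any function, then $F(X)\leq_\Q F(X^-)$ for some $X$.
\end{theorem}

From now on we work in ZF$+$AD$+\DCR$ and fix a bqo $\Q$. The axiom $\DCR$ of dependent choice for reals, which is part of AD$^+$, is used only in Proposition \ref{prop:interpolation}(2). We freely use the following consequences of AD: countable choice for sets of reals, the countability of well-orderable sets of reals, the Baire property for all subsets of Polish spaces, and Martin's cone theorem.

\section{The plan}\label{sec:plan}

For $f\colon\om^\om\to\Q^\om$, $n\in\om$ and $C\in\om^\om$, define
\[
f_n(Z)=f(Z)(n)\qquad\text{and}\qquad f^C_n(Z)=f(C\oplus Z)(n).
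\]
We will compare $f$ with $J_\alpha$ one coordinate at a time. The next two lemmas turn Wadge reductions between coordinates into many-one reductions. The only oracle they require is the function $h$ that matches up the coordinates.

\begin{lemma}\label{lem:upper}
Let $f\colon\om^\om\to\Q^\om$, $\alpha\in\N_\Q^\om$ and $h\colon\om\to\om$. If $f_n\leq_w\alpha(h(n))$ for all $n$, then $f(X)\leq_m^hJ_\alpha(X)$ on a cone.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $g$ be UI, $\alpha\in\N_\Q^\om$ and $h\colon\om\to\om$. If $\alpha(n)\leq_wg^C_{h(n)}$ for all $n$ and all $C$, then $J_\alpha(X)\leq_m^hg(X)$ on a cone.
\end{lemma}

The first proposition below says that $\alpha\mapsto J_\alpha$ is an embedding. The second supplies the sequences to which the lemmas are applied.

\begin{proposition}\label{prop:embedding}
Each $J_\alpha$ is UOP. For every $C$, we have $\alpha\leq_m^C\beta$ if and only if $J_\alpha(X)\leq_m^CJ_\beta(X)$ on a cone.
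\end{proposition}

\begin{proposition}\label{prop:interpolation}
\leavevmode
\begin{enumerate}
\item If $f$ is UOP, there are $\alpha\in\N_\Q^\om$ and a computable $h$ such that $f_n\leq_w\alpha(n)\leq_wf^C_{h(n)}$ for all $n$ and $C$.
\item If $f$ is UI, there are a real $C_0$, a sequence $\alpha\in\N_\Q^\om$ and a function $h$ such that $f^{C_0}_n\leq_w\alpha(n)\leq_wf^C_{h(n)}$ for all $n$ and $C$.
\end{enumerate}
\end{proposition}

Theorem \ref{thm:bqo} and Lemma \ref{lem:wadge} are proved in Section \ref{sec:arrays}. Section \ref{sec:embedding} defines $J_\alpha$ and proves Lemma \ref{lem:upper} and Proposition \ref{prop:embedding}. Section \ref{sec:onto} proves Lemma \ref{lem:lower} and Proposition \ref{prop:interpolation}, and Section \ref{sec:example} proves Theorem \ref{thm:example}. We first deduce the classification from these statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
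(1) The map is an embedding by Proposition \ref{prop:embedding}. If $f$ is UOP and $\alpha$ is given by Proposition \ref{prop:interpolation}(1), then $f\approx J_\alpha$ by Lemmas \ref{lem:upper} and \ref{lem:lower}.

(2) Let $f$ be UI, and take $C_0$, $\alpha$ and $h$ from Proposition \ref{prop:interpolation}(2). For $X\geq_TC_0$ we have $f(X)\equiv_mf(C_0\oplus X)$. Lemma \ref{lem:upper}, applied to $X\mapsto f(C_0\oplus X)$, and Lemma \ref{lem:lower} therefore give
\begin{equation}\label{eq:sandwich}
f\preceq J_\alpha\leq\mcone f.
\end{equation}
By Proposition \ref{prop:embedding}, $J_\alpha\leq\mcone J_\beta$ holds exactly when each $\alpha(n)$ is Wadge reducible to some $\beta(k)$. By Lemma \ref{lem:wadge}(3), this is equivalent to $\bigoplus_n\alpha(n)\leq_w\bigoplus_n\beta(n)$. So $\wdeg$ is well defined and is an embedding. It is onto by Lemma \ref{lem:wadge}(2).

When $f$ is UOP, the sequence used in (1) satisfies $f_n\leq_w\alpha(n)\leq_wf_{h(n)}$. Hence $\wdeg(f)$ is the degree of $\bigoplus_nf_n$, and $\wdeg$ is the map of \cite{KM}.

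(3) Suppose that $\A$ is non-self-dual and that its degree lies between $\wdeg(f)$ and $\wdeg(g)$. Apply Proposition \ref{prop:interpolation}(2) to $f$ and $g$, obtaining sequences $\alpha$ and $\beta$. By Lemma \ref{lem:wadge}(3), $\A\leq_w\beta(k)$ for some $k$. So there is a single $m$ such that
\[
\alpha(n)\leq_w\A\leq_w\beta(k)\leq_wg^C_m\qquad\text{for all $n$ and $C$.}
\]
Lemma \ref{lem:lower}, with a constant function $h$, gives $J_\alpha\preceq g$. Then $f\preceq g$ by \eqref{eq:sandwich}.

Now suppose that no non-self-dual degree lies between $\mathbf a$ and $\mathbf b$. Represent these degrees by $\bigoplus_n\alpha(n)$ and $\bigoplus_n\beta(n)$, with $\alpha,\beta\in\N_\Q^\om$. For each $k$ there is a $j$ with $\alpha(j)\not\leq_w\beta(k)$, since otherwise $\beta(k)$ would lie between them. It follows that, for each $h\colon\om\to\om$, the open set
\[
\{(x,y)\in\om^\om\times\om^\om:(\exists n)\ \alpha(x(n))\not\leq_w\beta(y(h(n)))\}
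\]
is dense: given initial segments of $x$ and $y$, take $n$ with $x(n)$ undecided, decide $y(h(n))$, and then choose $x(n)$. So, for comeager many $(x,y)$, both $x$ and $y$ are onto and $\alpha\circ x\not\leq_m\beta\circ y$. For any such pair,
\begin{equation}\label{eq:generic}
\wdeg(J_{\alpha\circ x})=\mathbf a,\qquad \wdeg(J_{\beta\circ y})=\mathbf b,\qquad J_{\alpha\circ x}\not\preceq J_{\beta\circ y},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
If $f\preceq g$, then $f\leq\mcone g$, so $\wdeg(f)\leq_w\wdeg(g)$. For the converse, by Theorem \ref{thm:main}(3), it is enough to find a non-self-dual degree between any two self-dual degrees $\mathbf a<_w\mathbf b$. As $\mathbf b$ is a join of non-self-dual degrees, one of them, say $\mathbf c$, is not below $\mathbf a$. By Wadge's lemma, the dual of $\mathbf a$, which is $\mathbf a$ itself, lies below $\mathbf c$.

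For the last assertion, take $\mathbf a=\mathbf b$ self-dual and $\alpha=\beta$ in the preceding proof. The Kuratowski--Mycielski theorem \cite[19.1]{Kechris} gives a perfect set such that \eqref{eq:generic} holds for any two distinct members $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DM}]
The jump and its complement are UOP, and $\wdeg$ sends them to the degrees of the complete open set and the complete closed set. These degrees are non-self-dual. If $\wdeg(f)$ is not clopen, it lies above one of them by Wadge's lemma, and Theorem \ref{thm:sets} applies.

If $\wdeg(f)$ is clopen, take $\alpha$ as in \eqref{eq:sandwich}. Each $\alpha(n)$ is clopen and non-self-dual, hence constant, so $J_\alpha$ is constant by its definition below. On a cone, $f$ then takes only countably many values, so its many-one degree is constant on a smaller cone.

Finally, antichains of Wadge degrees have size at most two. On the other hand, any self-dual degree that is not clopen yields a $\preceq$-antichain of size continuum, no member of which is equivalent to a constant function.
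\end{proof}

\section{Bad arrays under determinacy}\label{sec:arrays}

We use the Ramsey theory of Mathias forcing \cite{Mathias} inside an inner model with countably many reals. The conditions of that model generate a Polish topology, so AD makes $F$ regular with respect to them. We will not obtain an infinite set on all of whose subsets $F$ is continuous. This does no harm, since only the two sets $X$ and $X^-$ have to be controlled.

\begin{proof}[Proof of Theorem \ref{thm:bqo}]
Let $R=\{(X,Y):F(X)\leq_\Q F(Y)\}$, and let $M$ be the class of sets that are hereditarily definable from ordinals and the single parameter $R$. Then $M$ is an inner model of ZFC. Its reals are well-orderable, hence countable in $V$. For finite $s\subseteq\om$ and infinite $A\subseteq\om$ in $M$, put
\[
[s,A]=\{X\in[\om]^\om: s\text{ is an initial segment of }X\text{ and }X\setminus s\subseteq A\}.
\]
These countably many \emph{basic sets} are closed in the usual topology, and they include its standard base. A nonempty intersection of two basic sets is basic, so they form a base for a finer topology. This topology is Polish \cite[13.2 and 13.3]{Kechris}. All category notions in this proof refer to it and to its powers.

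Call $(s,A)$ \emph{good} if $R$ is comeager in $[s,A]\times[s,A]$. Goodness passes to smaller basic sets. The set of good pairs is a subset of $M$ that is definable from $R$, so it belongs to $M$.

\medskip\noindent\textbf{Claim 1.} \emph{Every basic set contains a good one.}

Suppose that $V_0$ is a counterexample. Given a basic $V_k\subseteq V_0$, the set $R$ is not comeager in $V_k\times V_k$. By the Baire property, there are basic sets $W_k,V_{k+1}\subseteq V_k$ such that $R$ is meager in $W_k\times V_{k+1}$. Take the first such pair in a fixed enumeration. Then $R$ is meager in $W_k\times W_l$ whenever $k<l$. The Baire category theorem in $\prod_kW_k$ gives a sequence $(X_k)$ with $(X_k,X_l)\notin R$ for all $k<l$. So $(F(X_k))_k$ is a bad sequence in $\Q$, a contradiction.

\medskip\noindent\textbf{Claim 2.} \emph{There is an infinite $H\in M$ such that every infinite $X\subseteq H$ has an initial segment $s$ with $(s,H)$ good.}

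We carry out a fusion in $M$, starting from $A_0=\om$. Suppose that we have $n_0<\dots<n_{k-1}$ and an infinite set $A_k$ above them. Shrink $A_k$ finitely many times so that, for each $s\subseteq\{n_0,\dots,n_{k-1}\}$, either $(s,A_k)$ is good or no $(s,B)$ with $B\subseteq A_k$ is good. Put $n_k=\min A_k$ and $A_{k+1}=A_k\setminus\{n_k\}$. Let $H_0=\{n_k:k\in\om\}$ and
\[
\mathcal S=\{s\subseteq H_0:(s,H_0)\text{ is good}\}.
\]
By construction, if $s,B\subseteq H_0$ and $(s,B)$ is good, then $s\in\mathcal S$.

Open sets are Ramsey in $M$ \cite{GP}. So there is an infinite $H\subseteq H_0$ in $M$ such that either no finite subset of $H$ is in $\mathcal S$, or every infinite subset of $H$ in $M$ has an initial segment in $\mathcal S$. Claim 1, applied to $[\emptyset,H]$, excludes the first alternative. The second says that a certain tree is well-founded in $M$, so it also holds for the infinite subsets of $H$ in $V$. This proves the claim.

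\medskip
If $s\subseteq H$ and $(s,H)$ is good, then $R\cap R^{-1}$ is comeager in $[s,H]^2$. By the Kuratowski--Ulam theorem, we may choose $X_s\in[s,H]$ such that $F(Y)\equiv_\Q F(X_s)$ for comeager many $Y\in[s,H]$. For $X\in[H]^\om$, let $\tilde F(X)=F(X_s)$, where $s$ is the shortest initial segment of $X$ with $(s,H)$ good. This function is continuous in the usual topology. Since $\Q$ is a bqo, there is an $X\in[H]^\om$ with $\tilde F(X)\leq_\Q\tilde F(X^-)$.

Let $s$ and $t$ be the initial segments used to define $\tilde F(X)$ and $\tilde F(X^-)$. Take an initial segment $v$ of $X$, with at least two elements, such that $v$ extends $s$ and $v^-$ extends $t$. The map $Y\mapsto Y^-$ is a bijection from $[v,H]$ to $[v^-,H]$ that matches up their basic subsets, so it preserves category. Hence comeager many $Y\in[v,H]$ satisfy
\[
F(Y)\equiv_\Q\tilde F(X)\leq_\Q\tilde F(X^-)\equiv_\Q F(Y^-).\qedhere
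\]
\end{proof}

Lemma \ref{lem:wadge} now follows by the arguments of \cite{EMS,VW,Block}, which we include for completeness. We begin with an observation.
\begin{itemize}
\item[$(\dagger)$] If $\A$ is non-self-dual and $\A\leq_w\B$, then no continuous $\psi$ satisfies $\A(\psi(Y))\not\leq_\Q\B(Y)$ for all $Y$.
\end{itemize}
Indeed, if $\theta$ reduces $\A$ to $\B$, then $\psi\circ\theta$ would make $\A$ self-dual. It follows from $(\dagger)$ that self-duality depends only on the Wadge degree.

\begin{proof}[Proof of Lemma \ref{lem:wadge}]
Suppose that $\A\not\leq_w\B$. Consider the game in which Players I and II alternately play the digits of $X$ and $Y$, and II wins if $\A(X)\leq_\Q\B(Y)$. Player I must have a winning strategy. It yields a map $\tau$ such that $\A(\tau(Y))\not\leq_\Q\B(Y)$ for all $Y$, and such that $\tau(Y)\upto(n+1)$ depends only on $Y\upto n$.

(1) Given a bad sequence $(\A_i)$, choose such a map $\tau_{i,j}$ for each $i<j$. For $H=\{i_0<i_1<\cdots\}$, there is a unique sequence $(Y_k)$ with $Y_k=\tau_{i_k,i_{k+1}}(Y_{k+1})$ for all $k$. Then $H\mapsto\A_{i_0}(Y_0)$ is a bad array, contrary to Theorem \ref{thm:bqo}.

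(2) The degrees of the functions $\A/(X\upto k)$ are non-increasing, so they are eventually constant by (1). Passing to a late term and to the corresponding tail of $X$, we may assume that $\A\leq_w\A/(X\upto k)$ for all $k$. Suppose that $\A$ is self-dual. Composing a witness with these reductions gives continuous maps $\theta_k$, with range contained in the cylinder $[X\upto k]$, such that $\A(\theta_k(Y))\not\leq_\Q\A(Y)$ for all $Y$.

For $s=\{k_0<\dots<k_{r-1}\}$, put $\theta_s=\theta_{k_0}\circ\dots\circ\theta_{k_{r-1}}$. By continuity at $X$, we can choose $m_0<m_1<\cdots$ so that the image of $[X\upto m_j]$ under $\theta_s$ has diameter at most $2^{-j}$ for every $s\subseteq\{m_0,\dots,m_{j-1}\}$. Let $H$ be an infinite subset of $\{m_j:j\in\om\}$. As $s$ runs through the initial segments of $H$, the ranges of the maps $\theta_s$ decrease and their diameters tend to $0$. So $\theta_s(X)$ converges to some $Y_H$, and $Y_H=\theta_{\min H}(Y_{H^-})$ by continuity. Then $H\mapsto\A(Y_H)$ is a bad array, again a contradiction.

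For the second assertion, the minimal strings $\sigma$ with $\A/\sigma$ non-self-dual partition $\om^\om$ into cylinders. Let $\alpha$ list the corresponding functions $\A/\sigma$, with repetitions if necessary.

(3) Otherwise, choose a map $\tau_n$ as above for each pair $\A,\B_n$. Then $\psi(n\fr Y)=\tau_n(Y)$ contradicts $(\dagger)$.
\end{proof}

\section{The embedding}\label{sec:embedding}

We use a variant of the construction in \cite[Section 3]{KM}. Let $\A$ be non-self-dual. Consider the game in which I plays $e\fr W$ and II plays $Y$, and I wins if $\Phi_e^W$ is total and $\A(\Phi_e^W)\not\leq_\Q\A(Y)$. A winning strategy for I would make $\A$ self-dual. So II has a winning strategy, which we code by a real $P$.

\begin{definition}
Let $J_\A(X)(e)=\A(Y)$, where $Y$ is the answer of $P$ to $e\fr(P\oplus X)$. Given $\alpha\in\N_\Q^\om$, choose such a strategy $P_n$ for each $\alpha(n)$, and let
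\[
J_\alpha(X)(\langle n,e\rangle)=J_{\alpha(n)}(X)(e).
\]
\end{definition}

Two properties are immediate from the definition.
\begin{itemize}
\item[(J1)] There is a computable function $r$, independent of $\alpha$, such that $\Phi_{r(e)}^{P_n\oplus X}$ is always total and $J_\alpha(X)(\langle n,e\rangle)=\alpha(n)(\Phi_{r(e)}^{P_n\oplus X})$. In particular, $(J_\alpha)_{\langle n,e\rangle}\leq_w\alpha(n)$.
\item[(J2)] If $\Phi_e^{P_n\oplus X}$ is total, then $\alpha(n)(\Phi_e^{P_n\oplus X})\leq_\Q J_\alpha(X)(\langle n,e\rangle)$.
\end{itemize}
Proposition \ref{prop:embedding} will show that the $\approx$-degree of $J_\alpha$ does not depend on the strategies chosen.

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $\theta_n$ reduce $f_n$ to $\alpha(h(n))$, and suppose that $X$ computes a sequence of codes for the maps $\theta_n$. There is a computable sequence $(e_n)$ such that $\Phi_{e_n}^{P\oplus X}=\theta_n(X)$ for every real $P$. By (J2),
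\[
f(X)(n)\leq_\Q\alpha(h(n))(\theta_n(X))\leq_\Q J_\alpha(X)(\langle h(n),e_n\rangle).\qedhere
\]
\end{proof}

A set of reals is \emph{cofinal} if it meets every cone. We need the following form of Martin's lemma on pointed trees; see \cite[Lemma 3.5]{MSS}.

\begin{lemma}\label{lem:Martin}
If $\bigcup_{k\in\om}S_k$ is cofinal, then there are $k,e\in\om$ and a continuous $T\colon\om^\om\to S_k$ such that $\Phi_e^{T(Z)}=Z$ for all $Z$.
\end{lemma}

\begin{proof}
Let I play $\langle k,e\rangle\fr Y$ and II play $Z$, and let I win if $Y\in S_k$ and $\Phi_e^Y=Z$. Given a strategy $\tau$ for II, take $k$ and $Y\in S_k$ with $Y\geq_T\tau$. By the recursion theorem, there is an $e$ such that $\Phi_e^Y$ is the answer of $\tau$ to $\langle k,e\rangle\fr Y$. So $\tau$ is not winning. A winning strategy for I provides $k$, $e$ and $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embedding}]
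Suppose that $X=\Phi_d^Y$. From $d$ and $e$ we can compute an $e'$ such that $\Phi_{r(e)}^{P_n\oplus X}=\Phi_{e'}^{P_n\oplus Y}$ for all $n$. By (J1) and (J2), the map $\langle n,e\rangle\mapsto\langle n,e'\rangle$ reduces $J_\alpha(X)$ to $J_\alpha(Y)$. So $J_\alpha$ is UOP.

If $\alpha\leq_m^C\beta$ via $h$, then $(J_\alpha)_{\langle n,e\rangle}\leq_w\beta(h(n))$ by (J1), and Lemma \ref{lem:upper} applies.

Conversely, suppose that $J_\alpha(X)\leq_m^CJ_\beta(X)$ on a cone. There are only countably many $C$-computable functions. Lemma \ref{lem:Martin} therefore gives $h\leq_TC$, an index $e$, and a continuous $T$ such that, for all $Z$, we have $\Phi_e^{T(Z)}=Z$ and $h$ reduces $J_\alpha(T(Z))$ to $J_\beta(T(Z))$. Choose $d$ with $\Phi_d^{P\oplus Y}=\Phi_e^Y$ for all $P$ and $Y$, and write $h(\langle n,d\rangle)=\langle k_n,d_n\rangle$. By (J2),
\[
\alpha(n)(Z)\leq_\Q J_\alpha(T(Z))(\langle n,d\rangle)\leq_\Q J_\beta(T(Z))(\langle k_n,d_n\rangle)
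\]
for all $Z$. Hence $\alpha(n)\leq_w\beta(k_n)$ by (J1), and $n\mapsto k_n$ is $C$-computable.
\end{proof}

\section{The game and surjectivity}\label{sec:onto}

\begin{remark}\label{rem:Bard}
By an argument of Bard \cite{Bard}, the function $u$ in Definition \ref{def:UI} can always be taken computable. If $X\equiv_TY$ via $(i,j)$, we can pass from $X$ to $Y$ along the chain
\[
X,\ 0\fr X,\ 1\fr X,\ \dots,\ \langle i,j\rangle\fr X,\ \langle j,i\rangle\fr Y,\ \dots,\ 0\fr Y,\ Y.
\]
Each step is one of three fixed Turing equivalences, in one direction or the other. We compose the corresponding fixed many-one reductions. For UOP functions, use the chain $Y,\ 0\fr Y,\ \dots,\ e\fr Y,\ \Phi_e^Y$.

The domain in \cite{DM} is $2^\om$ instead of $\om^\om$. This also makes no difference, because each $X\in\om^\om$ is uniformly Turing equivalent to its graph.
\end{remark}

\subsection{The game}

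The next game is a relative of the one that Steel \cite{Steel} introduced and that is adapted in \cite{KM}. Its point is that the coordinate of $g$ is fixed before play begins, so that no oracle is needed to read it off a strategy.

\begin{proof}[Proof of Lemma \ref{lem:lower}]
We consider games in which I plays $D\oplus Y$ and II plays $Z$. Suppose that $\tau$ codes a strategy for I, and that $D\oplus Y$ is its answer to $\tau\oplus V$. Then $\tau\oplus V\equiv_TD\oplus(\tau\oplus V)$ via indices that do not depend on $\tau$ or $V$. So there is a computable $p$ such that, in this situation,
\begin{equation}\label{eq:p}
g^\tau_m(V)\leq_\Q g\bigl(D\oplus(\tau\oplus V)\bigr)(p(m))\qquad\text{for all }m.
\end{equation}

In the $n$th game, II wins if
\[
\alpha(n)(Y)\leq_\Q g(D\oplus Z)\bigl(p(h(n))\bigr).
\]
Suppose that $\tau$ is a winning strategy for I. Let $\psi(V)$ be the real $Y$ that it produces against $Z=\tau\oplus V$. Then $\psi$ is continuous, and \eqref{eq:p} implies that $\alpha(n)(\psi(V))\not\leq_\Q g^\tau_{h(n)}(V)$ for all $V$. Since $\alpha(n)\leq_wg^\tau_{h(n)}$, this contradicts $(\dagger)$. So II has a winning strategy $\sigma_n$.

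Let $X$ compute the sequence $(\sigma_n,P_n)_{n\in\om}$. Given $n$ and $e$, let $Y=\Phi_{r(e)}^{P_n\oplus X}$, and let $Z$ be the answer of $\sigma_n$ to $X\oplus Y$. Then
\[
J_\alpha(X)(\langle n,e\rangle)=\alpha(n)(Y)\leq_\Q g(X\oplus Z)\bigl(p(h(n))\bigr).
\]
Indices for $X\oplus Z\equiv_TX$ can be computed from $n$ and $e$. Hence so can an index for a many-one reduction $q_{n,e}$ of $g(X\oplus Z)$ to $g(X)$. The map $\langle n,e\rangle\mapsto q_{n,e}(p(h(n)))$ is $h$-computable and reduces $J_\alpha(X)$ to $g(X)$.
\end{proof}

\subsection{Finding the non-self-dual degrees}

We use uniformity to make copies of one coordinate of $f$ accumulate at the point $0^\om$ in another coordinate. Lemma \ref{lem:wadge}(2) then produces a non-self-dual function between the two. This takes the place of the analysis of almost thin classes in \cite{KM}.

\begin{proof}[Proof of Proposition \ref{prop:interpolation}]
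(1) A single functional computes $Z$ from $0^k1\fr Z$ for all $k$ and $Z$. So there is a computable $p$ with $f_n\leq_wf_{p(n)}/0^k$ for all $n$ and $k$. Let $\alpha(n)=f_{p(n)}/0^k$, for the least $k$ that makes this function non-self-dual. Another functional computes $Z$ from $C\oplus Z$, so there is a computable $q$ with $f_m\leq_wf^C_{q(m)}$ for all $m$ and $C$. Thus
\[
f_n\leq_w\alpha(n)\leq_wf_{p(n)}\leq_wf^C_{q(p(n))}.
\]

(2) Call a real $D$ \emph{$n$-persistent} if $\{E:f^D_n\leq_wf^E_n\}$ is cofinal. We claim that the $n$-persistent reals contain a cone. If not, the other reals are cofinal. By $\DCR$, we can then choose reals $D_k$ and $E_k$ such that $E_k\leq_TE_{k+1}$, $E_k\leq_TD_{k+1}$, and $f^{D_k}_n\not\leq_wf^E_n$ for all $E\geq_TE_k$. The sequence $(f_n^{D_k})_k$ is bad, contrary to Lemma \ref{lem:wadge}(1). So we may fix a real $C_0$ that is $n$-persistent for every $n$.

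Fix $n$. By Lemma \ref{lem:Martin}, there are $T$ and $e$ such that $f_n^{C_0}\leq_wf_n^{T(W)}$ and $\Phi_e^{T(W)}=W$ for all $W$. Given $C$ and $k$, put $D=T(k\fr C)$. Since $\Phi_e$ recovers $k$ and $C$ from $D$, we have
\[
D\oplus Z\ \equiv_T\ C\oplus\bigl(0^k1\fr(D\oplus Z)\bigr)
\]
via indices that do not depend on $C$, $k$ or $Z$. By uniformity, there is a number $n^+$, independent of $C$, $k$ and $Z$, with $f^D_n(Z)\leq_\Q f^C_{n^+}(0^k1\fr(D\oplus Z))$. It follows that
\begin{equation}\label{eq:plus}
f_n^{C_0}\leq_wf^C_{n^+}/0^k\qquad\text{for all $C$ and $k$.}
\end{equation}

Let $\alpha(n)=f^{C_0}_{n^+}/0^k$, for the least $k$ that makes this function non-self-dual, and let $h(n)=(n^+)^+$. Using \eqref{eq:plus} first for $n$ and then for $n^+$, we get, for every $C$,
\[
f_n^{C_0}\leq_w\alpha(n)\leq_wf^{C_0}_{n^+}\leq_wf^C_{h(n)}.\qedhere
\]
\end{proof}

The proofs of Theorems \ref{thm:sets} and \ref{thm:main} are now complete.

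\begin{example}
For $S\subseteq\om$, let $f_S(X)=\{\langle n,e\rangle:e\in X'\iff n\in S\}$. Then $f_S\preceq f_R$ if and only if $S\leq_mR$. To see this, let $\A$ be a complete open set. By Theorem \ref{thm:sets}, $J_\A$ is $\approx$-equivalent to the jump. Using the same strategy for the complement $\overline\A$ makes $J_{\overline\A}$ the complement of $J_\A$. So $f_S\approx J_\alpha$, where $\alpha(n)$ is $\A$ for $n\in S$ and $\overline\A$ otherwise. Since $\A$ and $\overline\A$ are Wadge incomparable, Theorem \ref{thm:main}(1) gives the claim. By contrast, all the $f_S$ with $\emptyset\neq S\neq\om$ are $\equiv\mcone$-equivalent.
\end{example}

\section{An invariant function that does not preserve order}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $s_{i,j}$ be the partial injection that sends $X$ to $Y$ when $X\equiv_TY$ via $(i,j)$. Its inverse is $s_{j,i}$. A finite word $w$ in the symbols $s_{i,j}$ acts by composition, and the empty word $\varepsilon$ acts as the identity. Both $w$ and $w^{-1}$ are continuous maps with $G_\delta$ domains. We identify $\om$ computably with the set of triples $(n,w,e)$, where $n,e\in\om$ and $w$ is a word. For each $l\geq3$, fix a set $U_l\subseteq\om^\om$ that is $\mathbf\Sigma^0_l$ but not $\mathbf\Pi^0_l$.

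We will choose integers $\ell(n)\geq3$ and $G_\delta$ sets $B_n$. Given these, put $(n,w,e)\in f(X)$ if $w(X)$ is defined, $\Phi_e^X$ is total, and exactly one of
\[
\Phi_e^X\in U_{\ell(n)},\qquad w(X)\in B_n
\]
holds. The set of such $X$ is $\mathbf\Delta^0_{\ell(n)+1}$, so $f$ is Borel. If $Y=s_{i,j}(X)$, then $f(Y)$ reduces to $f(X)$ by the map $(n,w,e)\mapsto(n,ws_{i,j},e^*)$, where $e^*$ is an index for the composition of $\Phi_e$ with $\Phi_i$. So $f$ is UI.

We make the choices in stages, one for each triple $(h,e,k)$, where $h$ is a total computable function and $e,k\in\om$. At the stage for $(h,e,k)$, let $n$ be least with $\ell(n)$ undefined, and write $h(n,\varepsilon,e)=(n',w,e')$. For $n<m\leq n'$, put $\ell(m)=3$ and $B_m=\emptyset$. Then let $\ell(n)$ exceed $3$ and all the values chosen so far, and put
\[
B_n=\{w(Y\oplus D):Y\oplus D\in\operatorname{dom}w\text{ and }D(k)=1\}.
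\]
This set is relatively clopen in the domain of $w^{-1}$, so it is $G_\delta$. The set $V=\{X:(n',w,e')\in f(X)\}$ then has the following property.
\begin{itemize}
\item[$(*)$] $V\cap\{Y\oplus D:D(k)=0\}$ is $\mathbf\Sigma^0_{\ell(n)}$, and $V\cap\{Y\oplus D:D(k)=1\}$ is $\mathbf\Pi^0_{\ell(n)}$.
\end{itemize}
If $n'\neq n$, this holds because $\ell(n')<\ell(n)$. If $n'=n$, it holds because, on the domain of $w$, we have $w(Y\oplus D)\in B_n$ exactly when $D(k)=1$.

Suppose that $f$ preserves order on a cone. For $Y$ in that cone, $f(Y)\leq_mf(Y\oplus D)$ for every $D\in2^\om$. By the Baire category theorem, there are a computable $h$ and a string $\sigma\in2^{<\om}$ such that $h$ reduces $f(Y)$ to $f(Y\oplus D)$ for comeager many $D\in[\sigma]$. By Lemma \ref{lem:Martin}, one pair $(h,\sigma)$ works for all $Y=T(Z)$, where $T$ is continuous and $\Phi_e^{T(Z)}=Z$ for some fixed $e$.

Take $n$ and $V$ from the stage for $(h,e,|\sigma|)$, and let $S$ be the set of $Z$ with $(n,\varepsilon,e)\in f(T(Z))$. Then
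\begin{align*}
Z\in S&\iff T(Z)\oplus D\in V\text{ for nonmeager many }D\in[\sigma\fr0]\\
&\iff T(Z)\oplus D\in V\text{ for comeager many }D\in[\sigma\fr1].
\end{align*}
The quantifier ``for nonmeager many'' preserves $\mathbf\Sigma^0_l$, and ``for comeager many'' preserves $\mathbf\Pi^0_l$ \cite[22.22]{Kechris}. So $S$ is $\mathbf\Delta^0_{\ell(n)}$ by $(*)$. But $S$ is the symmetric difference of $U_{\ell(n)}$ and the $G_\delta$ set $T^{-1}(B_n)$. Hence $U_{\ell(n)}$ is $\mathbf\Delta^0_{\ell(n)}$, contrary to its choice.
\end{proof}

\end{document}
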